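\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Rigidity of K\"ahler--Ricci shrinkers with CSC]
{A Short Proof of Rigidity for K\"ahler--Ricci Shrinkers with Constant
Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete K\"ahler--Ricci shrinker $(M^{2m},g,f,J)$, normalized by
\[
\Ric+\nabla^2f=\frac12g.
\]
Li--Ou--Wu--Zhou and Hor\'acio showed that constant scalar curvature makes
it rigid: $M$ is the product of a K\"ahler--Einstein manifold and a complex
Euclidean space. We give a short proof that does not pass through radial
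flatness or any earlier rigidity theorem for solitons. A determinant identity
shows that the flow of $\nabla f$ preserves the Ricci endomorphism $A$. The
size of $\nabla A$ is measured by a trace that depends only on $A$ and $J$,
and this trace is seen to vanish by flowing back to a critical point of $f$.
\end{abstract}
\maketitle

\section{Introduction}

By a K\"ahler--Ricci shrinker we mean a connected K\"ahler manifold
$(M^{2m},g,J)$ with a smooth real function $f$ such that
\begin{equation}\label{eq:shrinker}
\Ric+\nabla^2f=\frac12g.
\end{equation}
Complete shrinkers generate self-similar solutions of the K\"ahler--Ricci
flow. The simplest ones are products of a positive K\"ahler--Einstein
manifold with a Gaussian soliton $(\mathbb C^\ell,|z|^2/4)$, and their scalar
curvature $R$ is constant.

A conjecture of H.-D. Cao (see \cite{CZ}) predicts that every complete
Riemannian gradient shrinker with constant $R$ is \emph{rigid}, that is, a
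quotient of the product of an Einstein manifold and a Gaussian soliton.
Petersen--Wylie \cite{PW} obtained rigidity under the additional hypothesis of
radial flatness, $\Rm(\cdot,\nabla f)\nabla f=0$, and
Fern\'andez-L\'opez--Garc\'ia-R\'io \cite{FG} obtained it when $\Ric$ has
constant rank. Dimension four is due to Cheng--Zhou \cite{CZ}. The recent
preprints \cite{H2} and \cite{LLOQWZ} treat, respectively, dimension five and
the case where the minimum set of $f$ is totally geodesic.

The K\"ahler case was settled by Li--Ou--Wu--Zhou \cite{LOWZ} and by
Hor\'acio \cite{H1}; see also their joint paper \cite{HLOWZ}. Our purpose is
to give a simpler proof of their result, in the form stated in
\cite[Theorem~1.1]{LOWZ}.

\begin{theorem}\label{mainthm}
Suppose that a complete K\"ahler--Ricci shrinker $(M^{2m},g,f,J)$, normalized
by \eqref{eq:shrinker}, has constant scalar curvature. Then $R\equiv k$ for an
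integer $0\le k\le m$, and there is a holomorphic isometry
\[
M^{2m}\cong N^{2k}\times\mathbb C^{m-k},
\]
where $(N,g_N,J_N)$ is K\"ahler--Einstein with $\Ric_{g_N}=\frac12g_N$.
\end{theorem}

\begin{remark}\label{rem:inputs}
Apart from elementary Riemannian and K\"ahler geometry, the proof uses two
classical theorems.
\begin{enumerate}
\item[(a)] (de Rham; see \cite[Ch.~IV, \S6 and Ch.~IX, \S8]{KN}.) If the
tangent bundle of a complete simply connected K\"ahler manifold is the
orthogonal sum of two parallel $J$-invariant subbundles, then the manifold is
holomorphically isometric to a product whose factors are tangent to them.
\item[(b)] (Kobayashi \cite{K}, with Bonnet--Myers for compactness.) A
complete connected K\"ahler manifold with $\Ric=\frac12g$ is simply connected.
\end{enumerate}
As in \cite{LOWZ}, statement (b) serves only to exclude a quotient.
\end{remark}

The argument of \cite{LOWZ,H1,HLOWZ} starts from the observation that
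$\mathcal L_{\nabla f}\Ric=0$. In \cite{LOWZ,HLOWZ}, the equation for
$\Delta_fR$ and the traces of $A^2$, $A^3$, $A^4$ then determine the
eigenvalues of the Ricci endomorphism $A$, and a curvature computation gives
radial flatness. In all three papers the splitting itself is imported from
\cite{PW}. There it is proved by a Riccati argument for the convexity of $f$,
a study of the minimum set, and a reconstruction of the metric through the
normal exponential map. Another route, pointed out in \cite{H2}, is to apply
\cite{LLOQWZ}, which requires a Taylor analysis to all orders at the minimum
set.

We retain the opening observation of \cite{LOWZ,H1} and the closing use of
Kobayashi's theorem. Everything in between, including the Petersen--Wylie
theorem, is replaced by the determinant identity \eqref{eq:det}, the trace
identity \eqref{eq:Q}, and de Rham's theorem. No Bochner formula, Riccati
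equation, or Jacobi field is needed. Two facts proved below also appear in
\cite{HLOWZ}, where they serve other purposes: backward orbits of $\nabla f$
converge (proof of Lemma~4.1 there), and the associated Ricci flow is linear
in time (Remark~4.3 there), which is equivalent to \eqref{eq:linear}. The main
new step is Theorem~\ref{thm:criterion}.

Section~2 describes the flow of $\nabla f$. Section~3 gives a criterion for
the Ricci tensor of a K\"ahler metric to be parallel and completes the proof
of Theorem~\ref{mainthm}. Section~4 records what the same proof yields without
the soliton equation.

\medskip
\noindent\textbf{Disclosure on AI assistance.} This note, including its
proofs, was written by an AI model.

\section{The soliton flow under constant scalar curvature}

Let $(M^{2m},g,f,J)$ be a K\"ahler--Ricci shrinker. Put $V=\nabla f$, define
$A$ by $g(AX,Y)=\Ric(X,Y)$, and let $\rho=\Ric(J\cdot,\cdot)$ be the Ricci
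form, which is closed. Equation \eqref{eq:shrinker} reads
\[
\nabla V=\tfrac12I-A.
\]
The right side commutes with $J$, so $V$ is real holomorphic. In holomorphic
coordinates the components $V^i$ are therefore holomorphic functions, and
differentiating
$A^i_j=\frac12\delta^i_j-\partial_jV^i-\Gamma^i_{jr}V^r$ gives
\begin{equation}\label{eq:dbarA}
\partial_{\bar l}A^i_j=-(\partial_{\bar l}\Gamma^i_{jr})\,V^r.
\end{equation}
Since $A^i_i=\frac12R$ and $-\partial_{\bar l}\Gamma^i_{ir}=R_{r\bar l}$, the
trace of \eqref{eq:dbarA} is the familiar identity $\nabla R=2AV$.

\begin{theorem}\label{thm:flow}
Suppose that $g$ is complete and $R$ is constant.
\begin{enumerate}
\item[(i)] The flow $\phi_t$ of $V$ exists for all $t\in\mathbb R$, and each
orbit converges to a zero of $V$ as $t\to-\infty$.
\item[(ii)] There is an orthogonal splitting $TM=E_+\oplus E_0$, where
$E_+=\ker(A-\frac12I)$ and $E_0=\ker A$. The complex rank $k$ of $E_+$
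equals $R$.
\item[(iii)] $\phi_t^*g=g|_{E_+}\oplus e^tg|_{E_0}$ and $\phi_t^*A=A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $R$ is constant, $AV=0$, and so $\nabla_VV=\frac12V$. The integral curve
starting at $p$ thus has speed $e^{t/2}|V(p)|$. This is integrable on every
interval $(-\infty,T]$ and tends to zero as $t\to-\infty$, so (i) follows from
completeness.

Also $\iota_V\rho=0$, whence
$\mathcal L_V\rho=d\iota_V\rho+\iota_Vd\rho=0$. As $V$ preserves $J$, this
means $\mathcal L_V\Ric=0$. Consequently
\[
\mathcal L_V(g-2\Ric)=\mathcal L_Vg=g-2\Ric,
\]
and integration gives
\begin{equation}\label{eq:linear}
\phi_t^*\Ric=\Ric,\qquad \phi_t^*g=2\Ric+e^t(g-2\Ric).
\end{equation}

The divergence of $V$ is the constant $m-R$, so $\phi_t$ multiplies the volume
form by $e^{(m-R)t}$. Let $a_1,\dots,a_m$ be the eigenvalues of $A$ on
$T^{1,0}_pM$. Computing the same factor from \eqref{eq:linear}, with $s=e^t$,
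we get
\begin{equation}\label{eq:det}
\prod_{i=1}^m\bigl(2a_i+(1-2a_i)s\bigr)=s^{m-R}\qquad\text{for all }s>0.
\end{equation}
The polynomial on the left is thus a monomial, and hence so is each of its
factors. That is, $a_i\in\{0,\frac12\}$. Since $R=2\sum a_i$, this proves
(ii).

The formula for $\phi_t^*g$ in (iii) is now \eqref{eq:linear}. Finally,
$\phi_t^*A$ is the endomorphism that represents
$\phi_t^*\Ric=\frac12g|_{E_+}\oplus0$ with respect to
$\phi_t^*g=g|_{E_+}\oplus e^tg|_{E_0}$. This endomorphism is $A$.
\end{proof}

\section{A K\"ahler rigidity criterion}

A K\"ahler metric with constant Ricci eigenvalues need not have parallel Ricci
tensor \cite{ADM}. The next theorem shows how the flow supplies what is
missing. On any K\"ahler manifold the mixed Christoffel symbols vanish, so in
every holomorphic chart
\begin{equation}\label{eq:mixed}
\nabla_{\bar l}A^i_j=\partial_{\bar l}A^i_j.
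\end{equation}
We denote this tensor by $\bar\partial A$.

\begin{theorem}\label{thm:criterion}
Let $(M,g,J)$ be a K\"ahler manifold with Ricci endomorphism $A$, and let
$\phi_t$, $t\le0$, be biholomorphisms of $M$ such that
\[
\phi_t^*A=A,\qquad \phi_t^*g\le g,\qquad
\lim_{t\to-\infty}|\bar\partial A|(\phi_t(p))=0\quad\text{for all }p\in M.
\]
Then $\nabla\Ric=0$.
\end{theorem}

\begin{proof}
For $Z\in T^{1,0}_pM$, consider the conjugate-linear map
\[
B_Z:T^{1,0}_pM\to T^{1,0}_pM,\qquad B_ZW=(\nabla_{\overline W}A)Z.
\]
Its square is complex linear, and we set $Q(Z)=\tr(B_Z^2)$.

By \eqref{eq:mixed}, in any holomorphic chart $B_ZW=b\overline W$, where $b$
is the matrix $b_{il}=Z^j\partial_{\bar l}A^i_j$. Hence $Q(Z)=\tr(b\bar b)$.
This expression involves only $A$ and the chart, and not the metric. Since
$\phi_t$ is a biholomorphism preserving $A$, it follows that
\[
Q(d\phi_tZ)=Q(Z).
\]

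Now take a chart with $g_{i\bar j}(p)=\delta_{ij}$. Then
$b_{il}=Z^j\nabla_{\bar l}R_{j\bar i}$ at $p$, and this is symmetric in $i$
and $l$ because $d\rho=0$. Therefore
\begin{equation}\label{eq:Q}
Q(Z)=\sum_{i,l}b_{il}\overline{b_{li}}
=\sum_{i,l}\bigl|Z^j\nabla_{\bar l}R_{j\bar i}\bigr|^2.
\end{equation}
In particular $0\le Q(Z)\le|\bar\partial A|^2|Z|^2$ at every point, with norms
computed in unitary frames. Applying this at $\phi_t(p)$ and using
$|d\phi_tZ|\le|Z|$, we obtain
\[
Q(Z)=Q(d\phi_tZ)\le|\bar\partial A|^2(\phi_t(p))\,|Z|^2\longrightarrow0
\qquad(t\to-\infty).
\]
So $Q=0$, and \eqref{eq:Q} gives $\nabla_{\bar l}R_{j\bar i}=0$. The remaining
components of $\nabla\Ric$ are the complex conjugates of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We work on the universal cover $\widetilde M$, which is a complete shrinker
with the same scalar curvature. Theorem~\ref{thm:flow} gives
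$R\equiv k\in\{0,\dots,m\}$, as well as $\phi_t^*A=A$ and $\phi_t^*g\le g$ for
$t\le0$. Each backward orbit converges to a zero of $V$, and $\bar\partial A$
vanishes there by \eqref{eq:dbarA}. Hence $\nabla\Ric=0$ by
Theorem~\ref{thm:criterion}. The $J$-invariant bundles $E_+$ and $E_0$ are
thus parallel, and de Rham's theorem gives a K\"ahler product
\[
\widetilde M=N^{2k}\times F,\qquad TN=E_+,\quad TF=E_0,\qquad
\Ric_{g_N}=\tfrac12g_N.
\]

Since $AV=0$, the function $f$ depends only on the factor $F$. So $\phi_t$
acts on $F$ alone, and $\phi_t^*g_F=e^tg_F$. By the scaling of curvature and
the convergence of backward orbits,
\[
|\Rm_F|(p)=e^t\,|\Rm_F|(\phi_t(p))\longrightarrow0\qquad(t\to-\infty).
\]
Thus $F$ is flat, complete and simply connected, so $F=\mathbb C^{m-k}$. On it
$\nabla^2f=\frac12g_F$, so after a translation
$f=\frac14|z|^2+\mathrm{const}$.

The deck group $G$ preserves $f$. It therefore acts on the minimum set
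$N\times\{0\}$, freely, properly discontinuously, and by holomorphic
isometries. The quotient $N/G$ is a complete K\"ahler manifold with
$\Ric=\frac12g$ (a point if $k=0$), so it is simply connected by
Remark~\ref{rem:inputs}(b). As $N$ is connected, $G$ is trivial, and
$M=N\times\mathbb C^{m-k}$.
\end{proof}

\section{Further consequences}

The splitting of the universal cover used very few properties of the Ricci
tensor, and it holds with no hypothesis on curvature.

\begin{proposition}\label{prop:general}
Let $u$ be a smooth real function on a complete connected K\"ahler manifold.
Suppose that $\nabla u$ is real holomorphic, $|\nabla u|^2=u$, and $\Delta u$
is constant. Then the universal cover is a K\"ahler product
$N\times\mathbb C^\ell$ on which $u=\frac14|z|^2$.
\end{proposition}

\begin{proof}
Put $V=\nabla u$ and $h=\frac12g-\nabla^2u$, and let $\omega$ be the K\"ahler
form. The tensor $h$ is $J$-invariant and has constant trace. Its associated
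form $\frac12(\omega-\mathcal L_V\omega)$ is closed, and differentiating
$|\nabla u|^2=u$ gives $h(V,\cdot)=0$. Together with \eqref{eq:shrinker},
these are the only properties of $\Ric$ used to prove
Theorems~\ref{thm:flow} and~\ref{thm:criterion}, to split $\widetilde M$, and
to identify $F$ and $f$. Those arguments therefore apply with $(h,u)$ in place
of $(\Ric,f)$. The additive constant in $u$ is zero because $|\nabla u|^2=u$.
\end{proof}

\begin{remark}
This covers the expanding case of \cite{H1,HLOWZ} as well. Let a complete
K\"ahler metric satisfy $\Ric+\nabla^2f=\lambda g$ with $\lambda\ne0$ and $R$
constant. Then $\Ric(\nabla f,\cdot)=0$, so $u=f/(2\lambda)+c$ satisfies the
hypotheses of Proposition~\ref{prop:general} for a suitable constant $c$. The
universal cover is thus $N\times\mathbb C^\ell$, and $\Ric_{g_N}=\lambda g_N$
because $f$ is constant along $N$.
\end{remark}

\end{document}
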